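# Which trace inequalities characterize Schwarz maps, and when positivity suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Müller-Hermes characterized Schwarz maps by a tracial inequality. Theirs is one member of a family of inequalities indexed by operator monotone functions $f$. We determine exactly which members characterize Schwarz maps: those for which $xf'(x)/f(x)$ comes arbitrarily close to $0$ or $1$. We also prove a substitute for the Schwarz inequality that holds for every positive subunital map between unital C\*-algebras. It implies that all standard (Petz) divergences given by operator convex functions, and all monotone metrics, satisfy data processing under maps that are merely positive.

## 1. Introduction

### Setting

Equip $M_n$ with $\langle A,B\rangle=\operatorname{Tr}A^*B$, and let $\phi^*$ be the adjoint of a linear map $\phi:M_n\to M_d$. We call $\phi$ *Schwarz* if $\phi(K)^*\phi(K)\le\phi(K^*K)$ for all $K$; unitality is not assumed. We call $\phi$ *subunital* if $\phi(1)\le1$.

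Let $\mathcal O$ be the set of operator monotone functions $f:(0,\infty)\to(0,\infty)$. Put $m_f(x,y)=yf(x/y)$, extended continuously to $[0,\infty)^2$. With $R_XK=KX$ and $L_YK=YK$, define for $X,Y\ge0$

$$J_f(X,Y)=m_f(R_X,L_Y),$$
$$Q_f(K;X,Y)=\langle K,J_f(X,Y)K\rangle,\qquad F_f(K;X,Y)=\langle K,J_f(X,Y)^+K\rangle,$$

where $+$ denotes the Moore–Penrose inverse. For a positive map $\phi$ we study the inequalities

$$F_f(\phi^*K;\phi^*X,\phi^*Y)\le F_f(K;X,Y),\tag{$T_f$}$$
$$Q_f(\phi K;X,Y)\le Q_f(K;\phi^*X,\phi^*Y).\tag{$M_f$}$$

Unless restricted, they are required for all $K$ and all $X,Y>0$. They are then equivalent (Lemma 1). For $f=1$, the first reads

$$\operatorname{Tr}[\phi^*(K)^*\phi^*(Y)^+\phi^*(K)]\le\operatorname{Tr}[K^*Y^{-1}K].$$

### Previous results

Schwarz maps satisfy both inequalities for every $f\in\mathcal O$, by work of Uhlmann [U], Petz [P1], Hiai–Petz [HP] and Carlen–Müller-Hermes [CM]; see also [H2]. The main result of [CM] is that $(T_1)$ characterizes Schwarz maps (their Theorem 4), and that a homogeneous version characterizes generalized Schwarz maps (their Theorem 3). Carlen and Zhang [CZ] showed that $(T_{x^p})$ for *all* $p\in[0,1]$ characterizes Schwarz maps. Their proof uses the endpoint $p=0$ and does not decide the case of a fixed $p\in(0,1)$.

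For merely positive trace-preserving maps, Müller-Hermes and Reeb [MR] proved data processing for the relative entropy. They listed the question for other quasi-entropies as open. Kato [Ka] and Hiai–Jenčová [HJ] settled it for the $\alpha$-$z$ Rényi divergences, which include the Petz–Rényi divergences; see [LW] for a 2026 account. For the standard divergence of a general operator convex function, the best result I know is [H1, Theorem 4.1(iv)], which assumes the Schwarz inequality.

### New results

For $f\in\mathcal O$ put

$$e_f(x)=\frac{xf'(x)}{f(x)}\in[0,1],\qquad \delta(f)=\inf_{x>0}\min\{e_f(x),1-e_f(x)\}.$$

**Theorem A.** *Let $n,d\ge2$ and $\emptyset\ne\mathcal F\subseteq\mathcal O$. The inequalities $(T_f)$, $f\in\mathcal F$, characterize the Schwarz maps among positive maps $M_n\to M_d$ if and only if $\inf_{f\in\mathcal F}\delta(f)=0$. More precisely:*

1. *If this infimum is $0$, a positive map satisfies $(T_f)$ for all $f\in\mathcal F$ exactly when it is Schwarz.*
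2. *For all $\delta\in(0,\frac12]$ and $C>0$ there is a unital positive map $\phi$ that satisfies $(T_f)$ for every $f$ with $\delta(f)\ge\delta$, although $\phi(K)^*\phi(K)\not\le C\phi(K^*K)$ for some $K$.*
3. *Let $\mathcal L_p$ be the set of positive maps satisfying $(T_{x^p})$. Then $\mathcal L_p=\mathcal L_{1-p}$, and $\mathcal L_p\subsetneq\mathcal L_q$ for $0\le p<q\le\frac12$. The inclusions remain strict among unital maps.*

The case $\mathcal F=\{1\}$ is [CM, Theorem 4]. A new case is $f(x)=(x-1)/\log x$, for which $\delta(f)=0$. Thus monotonicity of

$$\int_0^\infty\operatorname{Tr}[K^*(Y+s)^{-1}K(X+s)^{-1}]\,ds$$

characterizes Schwarz maps. In contrast, $\delta(x^p)=\min\{p,1-p\}$. For each fixed $0<p<1$, the monotonicity versions of Lieb's concavity and convexity theorems therefore hold for a strictly larger class than the Schwarz maps.

There is also a homogeneous form. Suppose $S=\phi(1)>0$ and write $\widehat K=S^{1/2}KS^{1/2}$. The map $\phi$ is generalized Schwarz in the sense of [CM] exactly when $\psi=S^{-1/2}\phi(\cdot)S^{-1/2}$ is Schwarz. Since $\psi^*(\widehat K)=\phi^*(K)$, Theorem A shows that

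$$F_f(\phi^*K;\phi^*X,\phi^*Y)\le F_f(\widehat K;\widehat X,\widehat Y)$$

characterizes generalized Schwarz maps among such $\phi$ if and only if $\delta(f)=0$. For $f=1$ the right side is $\operatorname{Tr}\phi^*(K^*Y^{-1}K)$, as in [CM, Theorem 3].

The second main result needs no Schwarz hypothesis.

**Theorem B.** *Let $\phi:\mathfrak A\to\mathfrak B$ be a positive subunital map between unital C\*-algebras. Let $A,B\in\mathfrak A$ have self-adjoint sum, and let $\varepsilon>0$. Then there are $\widetilde A,\widetilde B\in\mathfrak B$ with*

$$\widetilde A+\widetilde B=\phi(A+B),\qquad \widetilde A^*\widetilde A\le\phi(A^*A)+\varepsilon,\qquad \widetilde B\widetilde B^*\le\phi(BB^*)+\varepsilon.$$

**Theorem C.**

1. *Every positive subunital map $M_n\to M_d$ satisfies $(M_f)$ for all $f\in\mathcal O$, all $X,Y\ge0$ and all self-adjoint $K$.*
2. *Let $\phi:N\to M$ be a normal unital positive map between von Neumann algebras, and let $g$ be operator convex on $(0,\infty)$. For all normal positive functionals $\rho,\sigma$ on $M$, the standard $g$-divergence satisfies*
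$$S_g(\rho\circ\phi\,\|\,\sigma\circ\phi)\le S_g(\rho\|\sigma).$$

Here $S_g$ is defined as in [H1]. For positive definite matrices it is $\langle\sigma^{1/2},g(L_\rho R_\sigma^{-1})\sigma^{1/2}\rangle$. Theorem C answers the question of [MR] for all these divergences, and for operator monotone quasi-entropies with a self-adjoint reference operator.

Finally, we settle the one-variable case $X=Y$. Call $f$ *symmetric* if $f=f^\circ$, where $f^\circ(x)=xf(1/x)$.

**Theorem D.** *Let $f\in\mathcal O$, and consider $(T_f)$ restricted to $X=Y$, for maps between matrix algebras.*

1. *It holds for all positive subunital maps and all $K$ if and only if $f$ is symmetric.*
2. *Its validity for all $K$ characterizes Schwarz maps among positive maps if and only if $f(x)=c$ or $f(x)=cx$.*

Petz's monotone metrics [P2] are the forms $F_f(K;X,X)$ with $f$ symmetric. So all of them contract under positive trace-preserving maps.

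## 2. Preliminaries

Let $(v_i)$ and $(w_j)$ be orthonormal eigenbases of $X$ and $Y$, with eigenvalues $x_i$ and $y_j$. Then

$$Q_f(K;X,Y)=\sum_{i,j}m_f(x_i,y_j)\,|\langle w_j,Kv_i\rangle|^2.\tag{1}$$

In particular,

$$Q_f(K^*;Y,X)=Q_{f^\circ}(K;X,Y).\tag{2}$$

Since $Q_f$ is continuous, $(M_f)$ extends to $X,Y\ge0$. It is therefore stable under composition of maps.

By Löwner's theorem (see [KA]), there is a finite positive measure $\mu$ on $[0,1]$, of mass $f(1)$, such that

$$m_f=\int h_t\,d\mu(t),\qquad h_t(x,y)=\frac{xy}{(1-t)x+ty}.$$

Here $h_0(x,y)=y$ and $h_1(x,y)=x$. Write $q_t$ for the form (1) with $h_t$ in place of $m_f$, so that $Q_f=\int q_t\,d\mu(t)$. For $0<t<1$, minimizing entry by entry in the bases above gives the familiar parallel-sum formula (compare [Ko]):

$$q_t(K;X,Y)=\min_{A+B=K}\left\{\frac{\operatorname{Tr}XA^*A}{t}+\frac{\operatorname{Tr}YBB^*}{1-t}\right\}.\tag{3}$$

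At the endpoints, $q_0=\operatorname{Tr}YKK^*$ and $q_1=\operatorname{Tr}XK^*K$.

**Lemma 1** ([HP], [CM]). *For positive $\phi$ and fixed $X,Y>0$, $(T_f)$ holds for all $K$ if and only if $(M_f)$ does.*

*Proof.* Put $J=J_f(X,Y)$ and $J'=J_f(\phi^*X,\phi^*Y)$. Let $P$ be the support projection of $\phi^*(1)$. By positivity, $\phi^*X$ and $\phi^*Y$ have support $P$, and

$$\operatorname{ran}\phi^*\subseteq PM_nP\subseteq\operatorname{ran}J'.$$

Hence $\ker J'\subseteq\ker\phi$. With $W=J^{1/2}\phi\,(J'^+)^{1/2}$, inequality $(M_f)$ is equivalent to $W^*W\le1$, and $(T_f)$ is equivalent to $WW^*\le1$. ∎

## 3. Proof of Theorem A

Parts 1 and 2 together give the first assertion of the theorem. By Lemma 1 we may work with $(M_f)$ throughout.

### Part 1

The direction from Schwarz to $(M_f)$ is known. A decomposition $K=A+B$ gives $\phi(K)=\phi(A)+\phi(B)$, so (3) and the Schwarz inequality yield $(M_f)$ for each $q_t$. The endpoints are immediate, and we integrate over $t$.

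For the converse, suppose that $\phi$ is positive and satisfies $(M_f)$. Fix $x>0$ and put $e=e_f(x)$. The tangent line at $x$ to the concave function $f$ gives

$$m_f(xu,u')\le f(x)\big(eu+(1-e)u'\big)\qquad(u,u'\ge0).$$

Take $X=x\,vv^*$ and $Y=ww^*$ for unit vectors $v,w$. By (1), the left side of $(M_f)$ is at least $f(x)|\langle w,\phi(K)v\rangle|^2$. Bounding the right side by the tangent inequality, we obtain

$$|\langle w,\phi(K)v\rangle|^2\le e\,\langle v,\phi(K^*K)v\rangle+(1-e)\,\langle w,\phi(KK^*)w\rangle.\tag{4}$$

If $\inf_{\mathcal F}\delta(f)=0$, then by passing to a limit (4) holds with $e=1$ or with $e=0$. In the first case, maximizing over $w$ gives $\phi(K)^*\phi(K)\le\phi(K^*K)$. In the second, maximizing over $v$ gives $\phi(K)\phi(K)^*\le\phi(KK^*)$. Since $K$ is arbitrary, $\phi$ is Schwarz in both cases.

### Part 2

First let $n=d=2$. For $0<a\le\frac14$ define

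$$\lambda=\tfrac18a^{(1-\delta)/2},\qquad D=\operatorname{diag}(1-\lambda-a,\,a),$$
$$\phi(K)=\lambda K^{\mathsf T}+\operatorname{Tr}(DK)\,1.\tag{5}$$

Then $\lambda\le\frac18$ and $D\ge\operatorname{diag}(\frac12,a)$. The map $\phi$ is unital and positive, and $\phi^*(X)=\lambda X^{\mathsf T}+(\operatorname{Tr}X)D$.

For $K=E_{12}$, the $(1,1)$ entries of $\phi(K)^*\phi(K)$ and $\phi(K^*K)$ are $\lambda^2$ and $a$. Their ratio $a^{-\delta}/64$ exceeds $C$ when $a$ is small. It remains to prove $(M_f)$ whenever $\delta(f)\ge\delta$.

**Step 1: reductions.** Rescaling the argument or the value of $f$ does not change $\delta(f)$. We may therefore assume that $X=\rho$ and $Y=\sigma$ are invertible density matrices and that $f(1)=1$. Then $\mu$ is a probability measure.

For diagonal unitaries $U$ we have $\phi(UKU^*)=U^*\phi(K)U$. Also, $Q_f$ is invariant under simultaneous unitary conjugation of its arguments. So we may assume that $\rho-\sigma$ is real symmetric, which gives

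$$\operatorname{Tr}\rho(Z^{\mathsf T}-Z)=\operatorname{Tr}\sigma(Z^{\mathsf T}-Z)\qquad(Z\in M_2).\tag{6}$$

**Step 2: a comparison.** Put $\rho'=\phi^*\rho$ and $\sigma'=\phi^*\sigma$. These are invertible density matrices. We claim that

$$2\lambda^2\rho\le\tfrac12\rho',\qquad 2\lambda^2\sigma\le\tfrac12\sigma'.\tag{7}$$

Given a unit vector $v$, choose its phase so that $v_2$ is real. Then $v=\bar v+(v_1-\bar v_1)(1,0)^{\mathsf T}$, so $vv^*\le2(vv^*)^{\mathsf T}+8E_{11}$. Taking convex combinations gives

$$\lambda\rho\le2\lambda\rho^{\mathsf T}+E_{11}\le2\rho'.$$

Multiplying by $2\lambda\le\frac14$ proves (7) for $\rho$. The same argument applies to $\sigma$.

**Step 3: a decomposition of $\phi(K)$.** Fix $0<t<1$, and let $K=A+B$ attain the minimum (3) for $(\rho',\sigma')$. Put

$$\alpha=\operatorname{Tr}\rho'A,\quad \beta=\operatorname{Tr}\sigma'B,\quad A_0=A-\alpha1,\quad B_0=B-\beta1.$$

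Then

$$q_t(K;\rho',\sigma')=\frac{|\alpha|^2}{t}+\frac{|\beta|^2}{1-t}+V,\qquad V=\frac{\operatorname{Tr}\rho'A_0^*A_0}{t}+\frac{\operatorname{Tr}\sigma'B_0B_0^*}{1-t}.$$

We have $\rho',\sigma'\ge\operatorname{diag}(\frac12,a)$, and $A_0+B_0$ has the same off-diagonal entries as $K$. So (3) and (1) give

$$V\ge h_t(a,\tfrac12)|K_{12}|^2+h_t(\tfrac12,a)|K_{21}|^2.\tag{8}$$

Let $N=K^{\mathsf T}-K$ and define

$$A_1=\lambda(A_0+tN),\qquad \widetilde A=A_1+(\alpha-\operatorname{Tr}\rho A_1)1,$$
$$B_1=\lambda(B_0+(1-t)N),\qquad \widetilde B=B_1+(\beta-\operatorname{Tr}\sigma B_1)1.$$

Write $\tau=\operatorname{Tr}\rho A^{\mathsf T}+\operatorname{Tr}\sigma B^{\mathsf T}$. Using (6) for the second identity, we have

$$A_1+B_1=\lambda K^{\mathsf T}-\lambda(\alpha+\beta)1,$$
$$\operatorname{Tr}\rho A_1+\operatorname{Tr}\sigma B_1=\lambda\tau-\lambda(\alpha+\beta),$$
$$\alpha+\beta=\lambda\tau+\operatorname{Tr}DK.$$

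Together these show that $\widetilde A+\widetilde B=\phi(K)$.

**Step 4: the cost of this decomposition.** Note that $N^*N=NN^*=|K_{12}-K_{21}|^2\,1$. By (7),

$$\begin{aligned}\operatorname{Tr}\rho\widetilde A^*\widetilde A&=|\alpha|^2+\operatorname{Tr}\rho A_1^*A_1-|\operatorname{Tr}\rho A_1|^2\\&\le|\alpha|^2+\tfrac12\operatorname{Tr}\rho'A_0^*A_0+2\lambda^2t^2|K_{12}-K_{21}|^2.\end{aligned}$$

In the same way,

$$\operatorname{Tr}\sigma\widetilde B\widetilde B^*\le|\beta|^2+\tfrac12\operatorname{Tr}\sigma'B_0B_0^*+2\lambda^2(1-t)^2|K_{12}-K_{21}|^2.$$

Insert $\widetilde A,\widetilde B$ in (3) and use (8):

$$\begin{aligned}q_t(K;\rho',\sigma')-q_t(\phi K;\rho,\sigma)&\ge\tfrac12V-2\lambda^2|K_{12}-K_{21}|^2\\&\ge\big(\tfrac12h_t(a,\tfrac12)-4\lambda^2\big)|K_{12}|^2+\big(\tfrac12h_t(\tfrac12,a)-4\lambda^2\big)|K_{21}|^2.\end{aligned}$$

All four density matrices are invertible, so the final bound extends by continuity to $t=0,1$.

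**Step 5: integration.** Integrating against $\mu$ replaces $q_t$ by $Q_f$ and $h_t$ by $m_f$. The derivatives of $\log m_f(x,y)$ with respect to $\log x$ and $\log y$ are $e_f(x/y)$ and $1-e_f(x/y)$. Both are at least $\delta$, and $m_f(a,a)=a$. Hence

$$\min\{m_f(a,\tfrac12),\,m_f(\tfrac12,a)\}\ge a(2a)^{-\delta}\ge\tfrac12a^{1-\delta}=32\lambda^2.$$

Both integrated coefficients are positive, which proves $(M_f)$.

For general $n,d\ge2$, compose (5) with the compression $M_n\to M_2$ to the upper left corner and with the map $Z\mapsto Z\oplus Z_{11}1_{d-2}$. These two maps are unital and completely positive, so the composition satisfies $(M_f)$. The test with $K=E_{12}$ is unchanged.

### Part 3

Identity (2) gives $\mathcal L_p=\mathcal L_{1-p}$. Let $p<q\le\frac12$ and write $q=(1-\theta)p+\theta(1-p)$ with $0<\theta<1$. Put $J_r=J_{x^r}(X,Y)$ and $J_r'=J_{x^r}(\phi^*X,\phi^*Y)$.

We use the weighted geometric mean $\#_\theta$ of positive operators [KA]. It is monotone in both arguments, satisfies $W^*(A\#_\theta B)W\le(W^*AW)\#_\theta(W^*BW)$, and equals $A^{1-\theta}B^\theta$ for commuting arguments. For $\phi\in\mathcal L_p=\mathcal L_{1-p}$ we obtain

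$$\phi^*J_q\phi\le(\phi^*J_p\phi)\#_\theta(\phi^*J_{1-p}\phi)\le J_p'\#_\theta J_{1-p}'=J_q'.$$

Thus $\mathcal L_p\subseteq\mathcal L_q$.

For strictness, take the map of Part 2 with $\delta=q$. It lies in $\mathcal L_q$. For $K=E_{12}$, $X=E_{11}$ and $Y=E_{22}$, inequality $(M_{x^{1-p}})$ would say

$$a^{1-q}/64=\lambda^2\le a^{1-p}(1-\lambda-a)^p.$$

This fails for small $a$, so the map is not in $\mathcal L_{1-p}=\mathcal L_p$. ∎

## 4. Proof of Theorem B

We combine two classical facts and include their proofs. The first is due to Choi [C].

**Lemma 2.** *If $\phi$ is positive, $H=H^*$ and $\begin{pmatrix}P&H\\H&R\end{pmatrix}\ge0$, then $\begin{pmatrix}\phi(P)&\phi(H)\\\phi(H)&\phi(R)\end{pmatrix}\ge0$.*

*Proof.* By approximation assume that $P$ is invertible. Then $R\ge HP^{-1}H$. Put $G=P^{-1/2}HP^{-1/2}$. The map $Z\mapsto\phi(P^{1/2}ZP^{1/2})$ is positive on the commutative algebra $C^*(1,G)$, hence completely positive there. Apply it entrywise to $\begin{pmatrix}1&G\\G&G^2\end{pmatrix}\ge0$, and use $\phi(R)\ge\phi(HP^{-1}H)$. ∎

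The second is a quadratic form of the operator Fejér–Riesz theorem [R]. The proof uses the sign-function method familiar from Riccati equations, which keeps the factor inside the algebra.

**Lemma 3.** *Let $H,P$ be self-adjoint elements of a unital C\*-algebra, and let $\varepsilon>0$. Suppose $L(s)=s^2-sH+P\ge\varepsilon$ for all real $s$. Then the algebra contains an element $T$ with $T+T^*=H$ and $T^*T=P$.*

*Proof.* Let $\Gamma=\begin{pmatrix}0&1\\-P&H\end{pmatrix}$. For real $s$, direct multiplication shows that

$$(s-\Gamma)^{-1}=\begin{pmatrix}L(s)^{-1}(s-H)&L(s)^{-1}\\-L(s)^{-1}P&sL(s)^{-1}\end{pmatrix}.$$

So the spectrum of $\Gamma$ does not meet $\mathbb R$. As $r\to\infty$, the functions $z\mapsto\int_{-r}^r(s-z)^{-1}ds$ converge to $i\pi\operatorname{sgn}(\operatorname{Im}z)$, locally uniformly on $\mathbb C\setminus\mathbb R$. By the holomorphic functional calculus, the norm limit

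$$\Sigma=\lim_{r\to\infty}\int_{-r}^r(s-\Gamma)^{-1}ds=\begin{pmatrix}G_1-G_0H&G_0\\-G_0P&G_1\end{pmatrix}$$

exists and satisfies $\Sigma^2=-\pi^2$. Here $G_j=\lim_r\int_{-r}^rs^jL(s)^{-1}ds$ is self-adjoint, and $G_0$ is positive and invertible.

The second column of $\Sigma^2=-\pi^2$ gives

$$G_0HG_0=G_0G_1+G_1G_0,\qquad G_0PG_0=G_1^2+\pi^2.$$

Hence $T=(G_1+i\pi)G_0^{-1}$ has both required properties. ∎

*Proof of Theorem B.* Put $K=A+B=K^*$. For every real $s$,

$$\begin{pmatrix}A^*A+s^2&-sK\\-sK&BB^*+s^2\end{pmatrix}=\begin{pmatrix}A^*\\-s\end{pmatrix}\begin{pmatrix}A&-s\end{pmatrix}+\begin{pmatrix}s\\-B\end{pmatrix}\begin{pmatrix}s&-B^*\end{pmatrix}\ge0.$$

The off-diagonal entry is self-adjoint, so Lemma 2 applies. Since $\phi(1)\le1$, it gives $s^2-sH+P\ge\varepsilon$ in $M_2(\mathfrak B)$ for all real $s$, where

$$H=\begin{pmatrix}0&\phi(K)\\\phi(K)&0\end{pmatrix},\qquad P=\begin{pmatrix}\phi(A^*A)+\varepsilon&0\\0&\phi(BB^*)+\varepsilon\end{pmatrix}.$$

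Let $T=(T_{ij})\in M_2(\mathfrak B)$ be given by Lemma 3. The $(2,1)$ entry of $T+T^*=H$ and the diagonal entries of $T^*T=P$ yield

$$T_{21}+(T_{12})^*=\phi(K),\qquad (T_{21})^*T_{21}\le\phi(A^*A)+\varepsilon,\qquad (T_{12})^*T_{12}\le\phi(BB^*)+\varepsilon.$$

Take $\widetilde A=T_{21}$ and $\widetilde B=(T_{12})^*$. ∎

## 5. Proof of Theorem C

### Part 1

Let $K=K^*$ and $0<t<1$. Choose $K=A+B$ attaining the minimum (3) for $(\phi^*X,\phi^*Y)$. Insert the pair $\widetilde A,\widetilde B$ of Theorem B in (3) for $(X,Y)$, and let $\varepsilon\to0$. This gives

$$q_t(\phi K;X,Y)\le\frac{\operatorname{Tr}X\phi(A^*A)}{t}+\frac{\operatorname{Tr}Y\phi(BB^*)}{1-t}=q_t(K;\phi^*X,\phi^*Y).$$

For $t=0,1$, the same comparison is Kadison's inequality $\phi(K)^2\le\phi(K^2)$, which follows from Lemma 2 and $\phi(1)\le1$. Now integrate against $\mu$.

### Part 2

We use Hiai's extension [H1, Theorem 3.5] of Kosaki's variational formula [Ko]. It provides real numbers $a_j,b_j$ and finite positive measures $\nu_j$ on $[1/j,j]$, depending only on $g$, with the following property. For normal positive functionals $\rho,\sigma$ on any von Neumann algebra,

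$$S_g(\rho\|\sigma)=\sup_{j\in\mathbb N}\sup_{A,B}\left[a_j\sigma(1)+b_j\rho(1)-\int\Big(\sigma\big(A(s)^*A(s)\big)+s^{-1}\rho\big(B(s)B(s)^*\big)\Big)d\nu_j(s)\right].$$

The inner supremum is over step functions with finitely many values in the algebra such that $A(s)+B(s)=1$.

Fix $j$ and such a pair with values in $N$. Apply Theorem B to each of its finitely many values. This produces $M$-valued step functions with $\widetilde A(s)+\widetilde B(s)=\phi(1)=1$.

Since $\phi$ is unital, the first two terms of the bracket are the same for $(\rho\circ\phi,\sigma\circ\phi)$ and $(\rho,\sigma)$. By Theorem B, the bracket for $(\rho\circ\phi,\sigma\circ\phi,A,B)$ therefore exceeds the bracket for $(\rho,\sigma,\widetilde A,\widetilde B)$ by at most

$$\varepsilon\big(\sigma(1)+j\rho(1)\big)\,\nu_j([1/j,j]).$$

The latter bracket is at most $S_g(\rho\|\sigma)$. Let $\varepsilon\to0$, and then take the supremum over $j,A,B$. ∎

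**Remark.** Neither hypothesis in Part 1 can be dropped, for any $f$. Inequality (4) with $K=1$ and $v=w$ forces $\phi(1)\le1$. For the transpose on $M_2$ and $K=E_{12}$, inequality (4) with $v,w$ the first and second basis vectors would give $1\le0$.

## 6. Proof of Theorem D

By Lemma 1 we may work with $(M_f)$ restricted to $X=Y$.

### Part 1

Let $f$ be symmetric. By (2), $Q_f(K^*;X,X)=Q_f(K;X,X)$. For self-adjoint $H_1,H_2$, the parallelogram law then gives

$$Q_f(H_1+iH_2;X,X)=Q_f(H_1;X,X)+Q_f(H_2;X,X).$$

Positive maps preserve self-adjointness, so Theorem C(1) gives the inequality for all $K$.

Conversely, take the transpose on $M_2$, with $K=E_{12}$ and $X=\operatorname{diag}(x,y)$. The inequality says $m_f(x,y)\le m_f(y,x)$. If this holds for all $x,y>0$, then $f$ is symmetric.

### Part 2

If $f(x)=c$ or $f(x)=cx$, only one of $X,Y$ occurs in $(M_f)$, and Theorem A(1) applies.

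Otherwise $\mu$ is concentrated neither at $0$ nor at $1$. Hence $m_f$ is strictly increasing in each variable on $(0,\infty)^2$. Consider the unital positive maps

$$\phi_r(K)=rK^{\mathsf T}+\tfrac{1-r}{2}(\operatorname{Tr}K)1\qquad(0<r<1)$$

on $M_2$; the map $\phi_{1/2}$ is Choi's example [C]. Testing $K=E_{12}$ shows that $\phi_r$ is not Schwarz when $r^2>(1-r)/2$, that is, when $r>\frac12$.

By unitary covariance and homogeneity, it suffices to consider $X=\operatorname{diag}(1+z,1-z)$ with $|z|\le1$. Then $\phi_r^*X=\operatorname{diag}(1+rz,1-rz)$. In (1), the diagonal and off-diagonal entries of $K$ decouple. The inequality for the diagonal entries follows from convexity of $|\cdot|^2$. For the off-diagonal entries we need

$$r^2m_f(1+z,1-z)\le m_f(1-rz,1+rz)\qquad(|z|\le1).\tag{9}$$

For $|z|\le1$ we have

$$\tfrac{1+z}4\le1-\tfrac z2,\qquad \tfrac{1-z}4\le1+\tfrac z2.$$

Both right sides are positive, and at least one of the two inequalities is strict. So (9) is strict on all of $[-1,1]$ when $r=\frac12$. By compactness it holds for some $r>\frac12$. The corresponding map $\phi_r$ satisfies the inequality and is not Schwarz. ∎

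**A case left open.** Lemma 1 requires all $K$, so Theorem C(1) does not yield $(T_f)$ for self-adjoint $K$ when $X\ne Y$. I do not know whether that inequality holds for every $f\in\mathcal O$ and every positive subunital map.
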